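\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\VV}{\mathfrak{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\boxtimes}
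\newcommand{\Tn}{T^{\{n\}}}
\newcommand{\xin}{\xi^{\{n\}}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[An Auslander criterion over arbitrary reduced bases]{An Auslander criterion for flatness\\ over arbitrary reduced bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fibred power criterion for flatness to singular bases. Let $Y$ be a reduced complex space or a reduced Noetherian scheme, of embedding dimension at most $n$, and let $X$ be a closed subspace of $Y\times\mathbb{A}^m$. For $a=1,\dots,n$, consider the space of those $n$-tuples of points in a fibre of $Y\times\mathbb{A}^m$ of which fewer than $a$ lie outside $X$. Then $X$ is flat over $Y$ if and only if none of these $n$ spaces has a vertical component. The first of them is the $n$-fold fibred power of $X$. It suffices on its own when $X$ is a degeneration of a flat family. It does not suffice in general: for every $N$, we construct a non-flat finite map to an irreducible curve germ in $\C^3$ whose first $N$ fibred powers have no vertical components.
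\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Over a smooth base, flatness has a simple geometric description: a morphism $\vp:X\to Y$ to a manifold of dimension $n$ is flat exactly when the $n$-fold fibred power $X^{\{n\}}=X\times_Y\dots\times_YX$ has no vertical components \cite{ABM}, \cite{AI}. Parameter spaces, however, are often singular or reducible. The aim of this paper is to find the form that this description takes over an arbitrary reduced base.

The answer is that one has to look at unions as well as intersections. Embed $X$, near a point $\xi$, as a closed subspace of an open set $T\subset Y\times\C^m$, so that $\vp$ becomes the projection. Let $I_1,\dots,I_n$ be the pull-backs of the ideal of $X$ by the $n$ projections $\Tn\to T$. For $a=1,\dots,n$, let $W_a\subset\Tn$ be the subspace defined by the ideal
\begin{equation}
\label{eq:Ja}
J_a=\sum_{i_1<\dots<i_a}I_{i_1}\cdots I_{i_a}\,.
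\end{equation}
As a set, $W_a$ consists of the $n$-tuples with fewer than $a$ entries outside $X$. Thus $W_1=X^{\{n\}}$ is the intersection of the $n$ pull-backs of $X$, and $W_n$ is their union.

\begin{theorem}
\label{thm:1}
Let $\vp:X\to Y$ be a morphism of complex spaces, with $Y$ reduced, and let $\xi\in X$. Let $n$ be a positive integer not smaller than the embedding dimension of $Y$ at $\vp(\xi)$. Then $\vp$ is flat at $\xi$ if and only if none of $W_1,\dots,W_n$ has a vertical component at the diagonal point $\xin=(\xi,\dots,\xi)$.
\end{theorem}

(A local irreducible component, isolated or embedded, is \emph{vertical} if a small representative of it has nowhere dense image in $Y$. These are the geometric vertical components of \cite{ABM}.) The same statement holds over every reduced locally Noetherian scheme, in any characteristic, equal or mixed. In the affine case, it expresses flatness by $n$ equalities of ideals; see Theorem~\ref{thm:affine}.
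\medskip

The subject begins with a theorem of Auslander \cite{Au} and Lichtenbaum \cite{Li}: a finite module over a regular local ring of dimension $n>0$ is free if its $n$-th tensor power is torsion-free. Vasconcelos \cite{V1} and Kwieci\'nski \cite{Kw} proposed to test the flatness of morphisms in the same way. Over smooth bases this was achieved by Galligo and Kwieci\'nski \cite{GK} for equidimensional sources, by Adamus, Bierstone and Milman \cite{ABM} for all complex-analytic maps, and by Avramov and Iyengar \cite{AI} over an arbitrary field. These proofs rest on the rigidity of Tor, which is not available on singular spaces.

For singular $Y$, Adamus and Seyedinejad gave two criteria in characteristic zero. Both modify the base. In \cite{AS1}, the fibred power is pulled back to a desingularization of $Y$. In \cite{AS2}, which is the starting point of the present work, $X$ is pulled back to the blowing-up of $Y$ at $\vp(\xi)$. The second test is very economical, but it examines one fibre at a time. Theorem~\ref{thm:1} leaves the base unchanged, and the same $n$ spaces serve for all fibres at once.

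The spaces $W_2,\dots,W_n$ cannot be dispensed with. This is clear if $Y$ is reducible: take for $X$ one of its components. For finite maps to an irreducible plane curve germ, the second fibred power does detect flatness, by a theorem of Huneke and Wiegand \cite{HW1}. We show that in embedding dimension three no fixed fibred power does.

\begin{theorem}
\label{thm:curves}
For every $N\geq2$ there are an irreducible curve germ $Y\subset\C^3$, of multiplicity $N(N+1)/2$, and a finite non-flat morphism $X\to Y$ such that none of $X^{\{1\}},\dots,X^{\{N\}}$ has a vertical component.
\end{theorem}

Two natural questions are not settled here. The first, due to Vasconcelos \cite[\S\,8]{V2} and to Celikbas, Iyengar, Piepmeyer and Wiegand \cite[Question\,2.12]{CIPW}, is whether over a fixed local domain some fixed tensor power detects freeness. Theorem~\ref{thm:curves} shows only that the exponent could not be bounded in terms of the embedding dimension. The second \cite[Question\,1.11]{ABM} is whether, over a smooth analytic base, the vertical component can always be chosen with image in a proper analytic subgerm.
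\medskip

Let us indicate why the embedding dimension appears. Let $y_1,\dots,y_n$ generate the maximal ideal of $\OO_{Y,\vp(\xi)}$. Non-flatness provides an equation of $X$ of the form $r=y_1g_1+\dots+y_ng_n$ which is not a combination of equations of $X$ with coefficients in $(y)$. On $X^{\{n\}}$, the $n$ copies of $r$ form a square system of linear equations for $y_1,\dots,y_n$. By Cramer's rule, its determinant is annihilated by every $y_i$. This determinant appears in \cite[Prop.\,2.2]{CIPW}, where it is shown to be non-zero if the $g_i$ are independent minimal generators of a finite module. The exponent obtained in that way depends on the module. In general the determinant may vanish. The main idea of the paper is that it can vanish only if one of $W_2,\dots,W_n$ has a vertical component. Otherwise, a chain of $n$ connecting homomorphisms in Koszul homology carries the determinant to the product of the $n$ copies of $r$, and that product can be detected along an arc. (For related bounds on the number of Tor-independent modules, in terms of the Loewy length and of the embedding codepth, see \cite{Ge} and \cite{AlS}.)

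Besides Koszul homology, our tools are Frisch's generic flatness theorem and Hironaka's flattener. We work first with complex spaces, and we isolate the few facts about them that are used. The algebraic case then follows by checking the same facts for schemes.

\subsection{Main results}
\label{subsec:main-results}

If $\MM$ and $\NN$ are coherent sheaves on spaces $T$ and $T'$ over $Y$, we denote by $\MM\bx\NN$ the tensor product of their pull-backs to $T\times_YT'$. Its stalks are the analytic tensor products of the stalks over $\OO_Y$. The word \emph{flat} means flat over $Y$. Following \cite{ABM}, we call a non-zero germ $g\in\MM_x$ a \emph{vertical element} if its support has a representative with nowhere dense image in $Y$. A space has a vertical component at $x$ if and only if its local ring at $x$ has a vertical element.

Consider an exact sequence of coherent sheaves on $T$,
\begin{equation}
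\label{eq:KGF}
0\to\KK\to\GG\to\FF\to0\,,\qquad\text{with $\GG$ flat.}
\end{equation}
Locally, every coherent sheaf over $Y$ has such a presentation, with $T$ open in $Y\times\C^m$ and $\GG$ free. For $S\subset[n]=\{1,\dots,n\}$, let $\KK_S$ be the image in $\GG^{\bx n}$ of the product which has $\KK$ in the places $i\in S$ and $\GG$ in the other places. Put
\[
\JJ_a=\sum_{|S|=a}\KK_S\,,\qquad \QQ_a=\GG^{\bx n}/\JJ_a\qquad(a=1,\dots,n)\,.
\]
In particular, $\QQ_1=\FF^{\bx n}$.

\begin{theorem}
\label{thm:main}
Let $T\to Y$ be a morphism of complex spaces, with $Y$ reduced, and let \eqref{eq:KGF} be given. Let $\xi\in T$ lie over $\eta\in Y$, and suppose that the maximal ideal $\mm$ of $\OO_{Y,\eta}$ is generated by $n\geq1$ elements.
\begin{itemize}
\item[(i)] If $\FF$ is flat at $\xi$, then $\QQ_1,\dots,\QQ_n$ are flat at $\xin$ and have no vertical elements there.
\item[(ii)] If $\FF$ is not flat at $\xi$, then either one of $\QQ_2,\dots,\QQ_n$ has a vertical element at $\xin$, or $\FF^{\bx n}$ has a vertical element at $\xin$ which is annihilated by $\mm$.
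\end{itemize}
\end{theorem}

\subsubsection*{Proof of Theorem~\ref{thm:1}}
Apply Theorem~\ref{thm:main} with $\GG=\OO_T$ and $\FF=\OO_X$. Then $\KK_S=\prod_{i\in S}I_i$, and so $\QQ_a=\OO_{W_a}$.\qed

\begin{remark}
\label{rem:sharp}
The exponent $n$ cannot be lowered, already for smooth $Y$; see Example~\ref{ex:sharp}.
\end{remark}

Next, we describe a situation in which the fibred power alone is enough, whatever the singularities of the base.

\begin{theorem}
\label{thm:deform}
Let $T\to Y$, $\xi$, $\mm$ and $n$ be as in Theorem~\ref{thm:main}. Let $\MM$ be a coherent sheaf on $T$, let $t=(t_1,\dots,t_c)$ be functions on $T$ vanishing at $\xi$, and put $\FF=\MM/(t)\MM$. Suppose that $t$ is a regular sequence on $\MM_\xi$, but not on $\MM_\xi/\mm\MM_\xi$. Then $\FF^{\bx n}$ has a vertical element at $\xin$.
\end{theorem}

Let us call $\FF$ a \emph{degeneration of a flat sheaf} if $\FF=\MM/t\MM$, where the function $t$ is not a zerodivisor on the coherent sheaf $\MM$, and $\MM$ is flat outside $\{t=0\}$.

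\begin{corollary}
\label{cor:limit}
A degeneration $\FF$ of a flat sheaf is flat at $\xi$ if and only if $\FF^{\bx n}$ has no vertical element at $\xin$.
\end{corollary}

This applies, for example, to the normal cone of any closed subspace of a flat family, by means of the deformation to the normal cone. Moreover, every coherent sheaf is locally a direct summand of a degeneration of a flat sheaf. This yields a second general criterion, stated in terms of a single tensor power.

\begin{corollary}
\label{cor:syzygy}
In the situation of Theorem~\ref{thm:main}, $\FF$ is flat at $\xi$ if and only if $(\FF\oplus\KK)^{\bx n}$ has no vertical element at $\xin$.
\end{corollary}

\begin{remark}
\label{rem:smooth}
Theorem~\ref{thm:deform} explains the role of smoothness in \cite{ABM} and \cite{AI}. Let $Y$ be smooth and let $\FF$ be a coherent sheaf on $X$. Take $T=X\times Y$, let $\MM$ be the pull-back of $\FF$, and let $t$ be the $\dim Y$ local equations of the graph of $\vp$. Then $\MM$ is flat, $t$ is regular on $\MM$, and $\MM/(t)\MM=\FF$. If $t$ is also regular on $\MM/\mm\MM$, then $\FF$ is flat \cite[Cor.\ to Thm.\,22.5]{Ma}. So the smooth criterion is a special case of Theorem~\ref{thm:deform}, in which smoothness serves only to supply the sheaf $\MM$.
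\end{remark}

We end with the algebraic statements. For schemes, $\xin$ denotes the image of $\xi$ under the diagonal morphism. A \emph{vertical element} is then a non-zero element annihilated by a non-zerodivisor of the local ring of the base.

\begin{theorem}
\label{thm:schemes}
Theorems~\ref{thm:main} and~\ref{thm:deform} and Corollaries~\ref{cor:limit} and~\ref{cor:syzygy} remain true if $Y$ is a reduced locally Noetherian scheme and $T\to Y$ is locally of finite type.
\end{theorem}

\begin{theorem}
\label{thm:affine}
Let $R$ be a reduced Noetherian ring whose local rings have embedding dimension at most $n$, where $n\geq1$. Let $I$ be an ideal of $R[x]=R[x_1,\dots,x_m]$, and let $h\in R$ be a non-zerodivisor such that $(R[x]/I)_h$ is flat over $R$. Let $I_i\subset R[x^{(1)},\dots,x^{(n)}]$ be generated by the copy of $I$ in the variables $x^{(i)}$, and define $J_a$ by \eqref{eq:Ja}. Then $R[x]/I$ is flat over $R$ if and only if
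\[
J_a:h=J_a\qquad\text{for } a=1,\dots,n\,.
\]
More precisely, the non-flat locus of $R[x]/I$ is the inverse image, under the diagonal morphism, of the support of $\bigoplus_a(J_a:h)/J_a$.
\end{theorem}

An element $h$ as above always exists, by generic flatness. The hypothesis on $n$ is satisfied if $R$ is generated by $n$ elements over a field, or by $n-1$ elements over $\Z$.

\subsection{Plan of the paper}

Section~\ref{sec:toolbox} collects the facts about complex spaces on which the proofs depend. Theorem~\ref{thm:main} is proved in Section~\ref{sec:flatness}.

Section~\ref{sec:degenerations} concerns the fibred power on its own. There we prove Theorem~\ref{thm:deform} and its corollaries, and then construct the curves of Theorem~\ref{thm:curves}. The latter show that the hypothesis of Corollary~\ref{cor:limit} cannot be omitted.

In Section~\ref{sec:alg} we pass to schemes, prove Theorems~\ref{thm:schemes} and~\ref{thm:affine}, and give two examples.

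\section{External products, vertical elements and arcs}
\label{sec:toolbox}

Throughout this section, $Y$ is a reduced complex space, $T$ and $T'$ are complex spaces over $Y$, and all sheaves are coherent. The product $\bx$ is right exact in each variable and commutes with base change. Flatness is preserved by base change \cite[\S\,6, Prop.\,8]{H}. The lemmas below are standard, and we include their short proofs.

\begin{lemma}
\label{lem:exact}
Let $0\to\MM'\to\MM\to\MM''\to0$ be exact on $T$, let $\NN$ be a sheaf on $T'$, and let $z\in T\times_YT'$ have projections $x$ and $x'$.
\begin{itemize}
\item[(i)] If $\MM''$ is flat at $x$, or if $\NN$ is flat at $x'$, then $\MM'\bx\NN\to\MM\bx\NN$ is injective at $z$.
\item[(ii)] If $\MM$ is flat at $x$ and $\NN$ is flat at $x'$, then $\MM\bx\NN$ is flat at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(\MM\bx\NN)_z=\MM_x\otimes_{\OO_{T,x}}(\OO_T\bx\NN)_z$. If $\NN$ is flat at $x'$, then the second factor is flat over $\OO_{T,x}$, by base change. This gives (ii) and the second case of (i).

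Suppose that $\MM''$ is flat at $x$. Let $R$ be the local ring of $Y$ at the image of $z$, and let $\nn$ be the maximal ideal of $\OO_{T',x'}$. Modulo $\nn^l$, the map in (i) is the ordinary tensor product of $\MM'_x\to\MM_x$ with $\NN_{x'}/\nn^l\NN_{x'}$ over $R$, and so it is injective. Its kernel therefore lies in $\bigcap_l\nn^l(\MM'\bx\NN)_z$, which is zero by Krull's theorem.
\end{proof}

\begin{lemma}
\label{lem:point}
Suppose that $Y$ is a reduced point.
\begin{itemize}
\item[(i)] For bounded complexes of sheaves, the homology of the external product is the external product of the homologies.
\item[(ii)] If $g\in\MM_x$ is non-zero, then $g^{\bx n}$ is non-zero in the stalk of $\MM^{\bx n}$ at $x^{\{n\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exact}, $\bx$ is now exact in each variable, and (i) is the K\"unneth formula. In (ii), the subsheaf generated by $g$ is isomorphic to $\OO_Z$ for some subspace $Z$ through $x$. By exactness, the subsheaf generated by $g^{\bx n}$ is isomorphic to $\OO_{Z^{\{n\}}}$, and $Z^{\{n\}}$ contains $x^{\{n\}}$.
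\end{proof}

We use Frisch's theorem in the following local form.

\begin{theorem}[{Frisch \cite[(IV,9), (IV,14)]{Fr}}]
\label{thm:frisch}
The set of points at which a sheaf on $T$ is not flat is a closed analytic subset of $T$. Every point of $T$ has a neighbourhood whose intersection with this set has nowhere dense image in $Y$.
\end{theorem}

\begin{lemma}
\label{lem:flat-no-vert}
If $\MM$ is flat at $x$, then $\MM_x$ has no vertical elements.
\end{lemma}

\begin{proof}
Suppose that $g\in\MM_x$ is vertical. Represent it on a neighbourhood of $x$ on which $\MM$ is flat and the support $Z$ of $g$ has nowhere dense image. Choose a regular point $w$ of $Z$ near which the map $Z\to Y$ has constant rank, and let $w'\in Y$ be its image. A neighbourhood of $w$ in $Z$ is mapped onto a locally closed submanifold, which is nowhere dense in $Y$. By prime avoidance, some non-zerodivisor $h\in\OO_{Y,w'}$ vanishes on this submanifold. By the Nullstellensatz, a power of $h$ annihilates $g_w$. Flatness then gives $g_w=0$, which contradicts $w\in Z$.
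\end{proof}

\begin{lemma}
\label{lem:arc}
Suppose that $\FF$ is not flat at a point $\xi$ over $\eta$. Then there is an arc $\gamma:(\C,0)\to(Y,\eta)$ such that the pull-back of $\FF$ by $\gamma$ is not flat over $\C$ at $(\xi,0)$.
\end{lemma}

\begin{proof}
By Hironaka's theorem on the flattener \cite[Thm.\,7.12]{BM}, there is an ideal $P\subset\OO_{Y,\eta}$ such that the pull-back of $\FF_\xi$ by a map germ $\psi$ is flat if and only if $\psi^*P=0$. By assumption, $P$ contains some $f\neq0$. Since $Y$ is reduced, there is an arc $\gamma$ with $f\circ\gamma\neq0$.
\end{proof}

Finally, for a sequence $t$ in a ring and a module $L$, we write $\Kos(t;L)$ for the Koszul complex and $H_i(t;L)$ for its homology. The following rigidity statement is needed only in Section~\ref{sec:degenerations}. Its use in flatness questions goes back to \cite{AI}.

\begin{theorem}[{Huneke--Wiegand \cite[6.3]{HW2}, cf.\ \cite[\S\,2]{AI}}]
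\label{thm:HW}
Let $L$ be a finite module over a Noetherian local ring, and let $t$ be a finite sequence in the maximal ideal. If $H_1(t;L)$ is non-zero and of finite length, then $L/(t)L$ has depth zero.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:flatness}

Call a family $\UU$ of subsets of $[n]$ an \emph{up-set} if $S\in\UU$ and $S\subset S'$ imply $S'\in\UU$. For an up-set $\UU$, put $\KK_\UU=\sum_{S\in\UU}\KK_S$. Since $\KK_{S'}\subset\KK_S$ for $S\subset S'$, every sum of sheaves $\KK_S$ is of this form.

For $S\subset[n]$, let $\rho_S$ be the natural map from $\GG^{\bx n}$ to the product which has $\GG$ in the places $i\in S$ and $\FF$ in the other places. It annihilates $\KK_{S'}$ whenever $S'\not\subset S$. Hence it annihilates $\KK_\UU$ whenever $S\notin\UU$.

Let $\Sigma\subset\Tn$ be the set of points having at least one coordinate at which $\FF$ is not flat. By Theorem~\ref{thm:frisch}, a non-zero germ of a section of a coherent sheaf on $\Tn$ is vertical if its support lies in $\Sigma$. We begin by describing the sheaves $\KK_\UU$ outside $\Sigma$.

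\begin{lemma}
\label{lem:generic}
At every point of $\Tn\setminus\Sigma$, the following statements hold for all up-sets $\UU$ and $\VV$.
\begin{itemize}
\item[(i)] If $S$ is a minimal member of $\VV$, then $\rho_S$ is injective on $\KK_\VV/\KK_{\VV\setminus\{S\}}$.
\item[(ii)] The sheaf $\GG^{\bx n}/\KK_\UU$ is flat.
\item[(iii)] $\KK_\UU\cap\KK_\VV=\KK_{\UU\cap\VV}$.
\end{itemize}
\end{lemma}

\begin{proof}
At each coordinate of the given point, $\FF$ and $\GG$ are flat, and hence so is $\KK$. Let $\EE_S$ be the product which has $\KK$ in the places $i\in S$ and $\FF$ in the other places.

Let $S$ be minimal in $\VV$. The up-set $\VV\setminus\{S\}$ contains $S\cup\{j\}$ for all $j\notin S$. By right exactness, we obtain a surjection
\[
\EE_S\to\KK_\VV/\KK_{\VV\setminus\{S\}}\,.
\]
Its composite with $\rho_S$ is the map induced by the inclusions $\KK\subset\GG$ in the places $i\in S$. This composite is injective, by Lemma~\ref{lem:exact}(i) applied to one place at a time. Thus the surjection is an isomorphism, and (i) holds.

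One can pass from $\UU$ to the family of all subsets of $[n]$ through up-sets, adding one set at a time. Therefore $\GG^{\bx n}/\KK_\UU$ has a filtration with quotients $\EE_S$, $S\notin\UU$. These are flat by Lemma~\ref{lem:exact}(ii), which proves (ii).

For (iii), it is enough to show that $\KK_\UU=\bigcap_{S\notin\UU}\ker\rho_S$. One inclusion was noted above. Let $u$ belong to the right-hand side, and choose a minimal up-set $\VV\supset\UU$ with $u\in\KK_\VV$. If $\VV\neq\UU$, then a minimal member $S$ of $\VV\setminus\UU$ is also minimal in $\VV$. Since $\rho_S(u)=0$, part (i) gives $u\in\KK_{\VV\setminus\{S\}}$, contrary to the choice of $\VV$.
\end{proof}

If $\FF$ is flat at $\xi$, then $\xin\notin\Sigma$. So part (i) of Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:generic}(ii) and~\ref{lem:flat-no-vert}.
\medskip

For the rest of this section, we assume that $\FF$ is not flat at $\xi$, and that $\QQ_2,\dots,\QQ_n$ have no vertical elements at $\xin$. The second assumption lets us extend Lemma~\ref{lem:generic}(iii) across $\Sigma$.

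\begin{lemma}
\label{lem:lattice}
For all up-sets $\UU$ and $\VV$, the equality $\KK_\UU\cap\KK_\VV=\KK_{\UU\cap\VV}$ holds at $\xin$.
\end{lemma}

\begin{proof}
All germs in this proof are taken at $\xin$. Say that a germ $u$ of $\GG^{\bx n}$ lies \emph{generically} in a coherent subsheaf $\LL$ if the support of its class in $\GG^{\bx n}/\LL$ is contained in $\Sigma$. By our assumption,
\begin{equation}
\label{eq:sat}
\text{if $2\leq a\leq n$ and $u$ lies generically in $\JJ_a$, then $u\in\JJ_a$.}
\end{equation}
We claim that the same is true with $\KK_\UU$ in place of $\JJ_a$, for every non-empty up-set $\UU$ and every $u\in\JJ_1$.

Let $u\in\JJ_1$ lie generically in $\KK_\UU$. We show, by induction on $a\leq n$, that $u\in\KK_\UU+\JJ_a$. The case $a=1$ is given. Suppose that this holds for some $a<n$. After subtracting an element of $\KK_\UU$, we may write
\[
u=\sum_{|S|=a}u_S\,,\qquad u_S\in\KK_S\,.
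\]
Consider a set $S\notin\UU$ with $|S|=a$. The map $\rho_S$ annihilates $u_{S'}$ for all $S'\neq S$, and it annihilates $u$ outside $\Sigma$. Hence $\rho_S(u_S)=0$ outside $\Sigma$. Lemma~\ref{lem:generic}(i), applied to the up-set of all sets containing $S$, shows that $u_S$ lies generically in $\JJ_{a+1}$. By \eqref{eq:sat}, $u_S\in\JJ_{a+1}$. The terms $u_S$ with $S\in\UU$ belong to $\KK_\UU$, and so $u\in\KK_\UU+\JJ_{a+1}$. This completes the induction. Since $\UU$ is non-empty, it contains $[n]$. Thus $\JJ_n\subset\KK_\UU$, and the claim follows.

The lemma is trivial if one of $\UU$ and $\VV$ is empty or consists of all subsets of $[n]$. Otherwise, $\UU\cap\VV$ is non-empty and $\KK_\UU\cap\KK_\VV\subset\JJ_1$. Every germ in $\KK_\UU\cap\KK_\VV$ lies generically in $\KK_{\UU\cap\VV}$, by Lemma~\ref{lem:generic}(iii), and the claim applies.
\end{proof}

We now use the non-flatness of $\FF$. Write $K=\KK_\xi$ and $G=\GG_\xi$.

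\begin{lemma}
\label{lem:r}
There is an element $r\in K\cap\mm G$ such that $r^{\bx n}\notin\mm\KK_{[n]}$ at $\xin$.
\end{lemma}

\begin{proof}
Change the base by the arc of Lemma~\ref{lem:arc}. Let $V$ be the local ring of the new base, with uniformizer $\tau$. Let $\GG'$ and $\FF'$ be the pull-backs of $\GG$ and $\FF$, and let $\KK'$ be the kernel of $\GG'\to\FF'$. Thus $\KK'$ is the image of the pull-back of $\KK$. Let $K'$, $G'$ and $F'$ be the stalks at the point $\xi'$ over $\xi$ at which $\FF'$ is not flat.

Since $V$ is a discrete valuation ring, $F'$ has $\tau$-torsion. So there is $g\in G'\setminus K'$ with $\tau g\in K'$. As $G'$ is torsion-free, $\tau g\notin\tau K'$. In other words, the kernel $H'$ of $K'/\tau K'\to G'/\tau G'$ is non-zero.

Let $A\to A'$ be the homomorphism between the local rings of the special fibres at $\xi$ and $\xi'$. It is flat. (Here it is even an isomorphism, but for schemes it will come from an extension of the residue field.) We have $G'/\tau G'=(G/\mm G)\otimes_AA'$, and $(K/\mm K)\otimes_AA'$ maps onto $K'/\tau K'$. It follows that $H'$ is generated by the image of the kernel of $K/\mm K\to G/\mm G$. Hence there is $r\in K\cap\mm G$ whose image $r'\in K'$ does not lie in $\tau K'$.

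The modules $K'$ and $G'$ are torsion-free, hence flat, over $V$. By Lemma~\ref{lem:exact}, the map $\KK'^{\,\bx n}\to\GG'^{\,\bx n}$ is injective at $\xi'^{\{n\}}$. Its image $\KK'_{[n]}$ therefore satisfies
\[
\KK'_{[n]}/\tau\KK'_{[n]}\cong(\KK'/\tau\KK')^{\bx n}
\]
at that point, where the last product is taken over the residue field of $V$. By Lemma~\ref{lem:point}(ii), $r'^{\,\bx n}\notin\tau\KK'_{[n]}$. Base change takes $r^{\bx n}$ to $r'^{\,\bx n}$ and takes $\mm\KK_{[n]}$ into $\tau\KK'_{[n]}$, so $r$ has the required property.
\end{proof}

We can now finish the proof. All sheaves on $\Tn$ stand for their stalks at $\xin$. For $0\leq j\leq n$, put $S_j=\{j+1,\dots,n\}$ and
\[
A_j=\KK_{S_j}\,,\qquad B_j=\sum_{1\leq i\leq j}\KK_{S_j\cup\{i\}}\,,\qquad B'_j=\sum_{1\leq i<j}\KK_{S_j\cup\{i\}}\,,\qquad N_j=A_j/B_j\,.
\]
Thus $N_0=\KK_{[n]}$ and $N_n=\FF^{\bx n}$. For $j\geq1$ we have $B_j=B'_j+A_{j-1}$, and Lemma~\ref{lem:lattice} gives $A_{j-1}\cap B'_j=B_{j-1}$. We obtain exact sequences
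\begin{equation}
\label{eq:ses}
0\to N_{j-1}\to A_j/B'_j\to N_j\to0\qquad(j=1,\dots,n)\,.
\end{equation}

Let $y=(y_1,\dots,y_n)$ generate $\mm$, and let $e_1,\dots,e_n$ be the corresponding generators of the Koszul complex, so that $\partial e_l=y_l$. Write the element of Lemma~\ref{lem:r} as $r=\sum_ly_lg_l$, with $g_l\in G$. Define chains
\[
\omega_j=\sum_{l_1,\dots,l_j}e_{l_1}\wedge\dots\wedge e_{l_j}\otimes\bigl(g_{l_1}\bx\dots\bx g_{l_j}\bx r\bx\dots\bx r\bigr)\ \in\ \Kos_j(y;A_j)\,.
\]
The boundary $\partial\omega_j$ is a sum of $j$ terms. In the $i$-th term, $e_{l_i}$ is omitted and the $i$-th place is occupied by $\sum_ly_lg_l=r$. The terms with $i<j$ have coefficients in $B'_j$, and the last term is $(-1)^{j-1}\omega_{j-1}$. Consequently, $\omega_j$ defines a class $[\omega_j]\in H_j(y;N_j)$, and the connecting homomorphism of \eqref{eq:ses} takes $[\omega_j]$ to $\pm[\omega_{j-1}]$.

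The class $[\omega_0]$ is the class of $r^{\bx n}$ in $H_0(y;N_0)=\KK_{[n]}/\mm\KK_{[n]}$. It is non-zero by Lemma~\ref{lem:r}. Hence $[\omega_n]\neq0$. But $H_n(y;N_n)$ is the submodule of $\FF^{\bx n}$ annihilated by $\mm$, and $[\omega_n]$ is the determinant
\[
\sum_{\pi\in\mathfrak{S}_n}\operatorname{sgn}(\pi)\;g_{\pi(1)}\bx\dots\bx g_{\pi(n)}\,.
\]
Finally, $\OO_{Y,\eta}$ is reduced, and it is not a field because $\FF$ is not flat. So it has positive dimension, and every non-zero element annihilated by $\mm$ is vertical. This proves part (ii) of the theorem.
\qed

\section{Criteria by the fibred power alone}
\label{sec:degenerations}

The results of this section are in the spirit of Bassein's theorem \cite{Ba} that the module of differentials of a smoothable curve singularity has torsion. In both cases, torsion is forced by the existence of a suitable deformation.

\subsubsection*{Proof of Theorem~\ref{thm:deform}}
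Put $M=\MM_\xi$, and let $L$ be the stalk of $\MM^{\bx n}$ at $\xin$. Let $\bt$ be the sequence of the $nc$ pull-backs of $t_1,\dots,t_c$ to $\Tn$. Then
\[
\Kos(\bt;\MM^{\bx n})=\Kos(t;\MM)^{\bx n}\,,
\]
and $L/(\bt)L$ is the stalk of $\FF^{\bx n}$. Suppose that this stalk has no vertical elements.

We first show that $\bt$ is regular on $L$. After shrinking $T$, the complex $\Kos(t;\MM)$ is a resolution of $\FF$. At a point where both $\MM$ and $\FF$ are flat, this resolution breaks up into short exact sequences of flat sheaves. By Lemma~\ref{lem:exact}, it remains a resolution after taking the external product with any sheaf. Therefore the support of $H_1(\bt;\MM^{\bx n})$ consists of points having a coordinate at which $\MM$ or $\FF$ is not flat.

If $H_1(\bt;L)\neq0$, choose a minimal prime $\pp$ of its support. Theorem~\ref{thm:HW}, applied after localization at $\pp$, shows that $\pp$ is the annihilator of an element of $L/(\bt)L$. This element is vertical by Theorem~\ref{thm:frisch}, contrary to our assumption. So $H_1(\bt;L)=0$, and $\bt$ is regular on $L$. If $y=(y_1,\dots,y_n)$ generates $\mm$, it follows that
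\begin{equation}
\label{eq:vanish}
H_n(y,\bt;L)\cong H_n\bigl(y;L/(\bt)L\bigr)=0\,.
\end{equation}
Indeed, the hypothesis on $t$ implies that $\mm\neq0$, and so a non-zero element annihilated by $\mm$ would be vertical.

We now construct a non-zero class in \eqref{eq:vanish}. Let $e_1,\dots,e_n$ and $f_1,\dots,f_c$ be the Koszul generators corresponding to $y$ and $t$. Since $t$ is not regular on $M/\mm M$, there is a cycle $\bar z=\sum_kf_k\otimes\bar u_k$ with non-zero class in $H_1(t;M/\mm M)$. Choose lifts $u_k\in M$, and elements $g_l\in M$ such that $\sum_kt_ku_k+\sum_ly_lg_l=0$. Then
\[
z=\sum_kf_k\otimes u_k+\sum_le_l\otimes g_l
\]
is a cycle of $\Kos(y,t;M)$. The exterior product of the $n$ copies of $z$, one in each place, is an $n$-cycle $\zeta$ of $\Kos(y,\bt;L)$.

Reducing modulo $\mm$ and sending every $e_l$ to zero defines a chain map
\[
\Kos(y,\bt;L)\to\Kos(\bt;L/\mm L)\,.
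\]
Its target is the stalk at $\xin$ of $\Kos(t;\MM/\mm\MM)^{\bx n}$, a product over the point $\eta$. It takes $\zeta$ to $\bar z^{\,\bx n}$, which is not a boundary, by Lemma~\ref{lem:point}. Hence $\zeta$ is not a boundary. This contradicts \eqref{eq:vanish}.
\qed

\subsubsection*{Proof of Corollary~\ref{cor:limit}}
If $\FF$ is flat at $\xi$, then $\FF^{\bx n}$ has no vertical elements at $\xin$, by Lemmas~\ref{lem:exact}(ii) and~\ref{lem:flat-no-vert}.

Conversely, suppose that there are no such elements. We may assume that $t$ vanishes at $\xi$, since otherwise $\FF_\xi=0$. Put $M=\MM_\xi$. By Theorem~\ref{thm:deform}, $t$ is not a zerodivisor on $M/\mm M$. For $k\geq0$, consider the surjection of coherent sheaves on the fibre over $\eta$,
\[
(\mm^k/\mm^{k+1})\otimes(\MM/\mm\MM)\to\mm^k\MM/\mm^{k+1}\MM\,.
\]
It is an isomorphism outside $\{t=0\}$, where $\MM$ is flat. Hence the stalk of its kernel at $\xi$ is annihilated by a power of $t$. That stalk lies in a direct sum of copies of $M/\mm M$, and so it is zero. By the local criterion for flatness \cite[Thm.\,22.3]{Ma}, $M$ is flat. Since $t$ is not a zerodivisor on $M/\mm M$, the module $\FF_\xi=M/tM$ is flat as well \cite[Cor.\ to Thm.\,22.5]{Ma}.
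\qed

\subsubsection*{Proof of Corollary~\ref{cor:syzygy}}
Let $p:T\times\C\to T$ be the projection, let $t$ be the coordinate on $\C$, and put
\[
\MM=p^*\KK+t\,p^*\GG\ \subset\ p^*\GG\,.
\]
Then $t$ is not a zerodivisor on $\MM$, and $\MM=p^*\GG$ is flat outside $\{t=0\}$. The map $(k,g)\mapsto k+tg$ induces an isomorphism $\KK\oplus\FF\cong\MM/t\MM$. So $\FF\oplus\KK$ is a degeneration of a flat sheaf. By \eqref{eq:KGF}, it is flat at $\xi$ if and only if $\FF$ is. Now apply Corollary~\ref{cor:limit}.
\qed
\medskip

We turn to the curves which show that Corollary~\ref{cor:limit} fails for general sheaves. The first curve in the series below has local ring $\C\{\tau^3,\tau^4,\tau^5\}$. Over this ring, non-free modules with torsion-free tensor square are known from \cite[Prop.\,4.7]{HW1}.

\subsubsection*{Proof of Theorem~\ref{thm:curves}}
Put $s=N-1$ and $D=(s+1)(s+2)/2$. Let $B=\C\{\tau\}$, let $x=\tau^D$, and let $V=\C\{x\}$. Set $u=1+\tau$ and $v=(1+\tau)^{s+1}$, and define
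\[
R=V[xu,xv]\subset B\,.
\]
This is the local ring of an irreducible curve germ $Y\subset\C^3$.

For $e\leq s$, let $L_e$ be the $\C$-linear span of the monomials $u^iv^j=u^{i+(s+1)j}$ with $i+j\leq e$. Their exponents $i+(s+1)j$ are distinct. Apply the powers of the operator $u\,d/du$ and evaluate at $u=1$. The resulting Vandermonde determinant shows that
\begin{equation}
\label{eq:order}
\operatorname{ord}_\tau h<(e+1)(e+2)/2\qquad\text{for every non-zero } h\in L_e\,.
\end{equation}
In particular, $L_s\to B/xB$ is bijective. Thus the monomials $u^iv^j$ with $i+j\leq s$ form a basis of $B$ over $V$. The module on the right-hand side of
\begin{equation}
\label{eq:R}
R=\bigoplus_{i+j\leq s}V\,x^{i+j}u^iv^j
\end{equation}
therefore contains $x^sB$, and hence all the monomials in $xu$ and $xv$. This proves \eqref{eq:R}. It follows that $B$ is the normalization of $R$, that $Y$ has multiplicity $D=N(N+1)/2$, and that $x^sB$ is a proper ideal of $R$.

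Let $\sigma$ be a new variable, and put
\[
\delta(\sigma)=\frac{\sigma^D-\tau^D}{\sigma-\tau}=\sum_{i=0}^{D-1}\tau^{D-1-i}\sigma^i\,.
\]
Let $X$ be the germ with local ring
\[
A=R[\sigma]\big/\bigl(\sigma^D-x,\ x^sB\,\delta(\sigma)\bigr)\,.
\]
Modulo $\sigma^D-x$ we have $\sigma\delta=\tau\delta$. So $A$ is the quotient of a free $R$-module of rank $D$ by the submodule $x^sB\delta$. This submodule is non-zero, and the coordinates of its elements lie in the maximal ideal of $R$. Therefore $A$ is finite and not flat over $R$.

Fix $q\leq N$. We shall prove that $A^{\otimes q}$, the local ring of $X^{\{q\}}$, is torsion-free. Put
\[
E=V[\sigma_1,\dots,\sigma_q]/(\sigma_1^D-x,\dots,\sigma_q^D-x)\,,
\]
and let $\mathfrak d$ be the ideal of $B\otimes_VE$ generated by $\delta(\sigma_1),\dots,\delta(\sigma_q)$. Then
\[
A^{\otimes q}=(R\otimes_VE)/x^s\mathfrak d\,.
\]
The ring $(B\otimes_VE)/\mathfrak d$ is free over $B$, because $\delta$ is monic. So it is enough to show that
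\begin{equation}
\label{eq:contract}
\mathfrak d\cap(R\otimes_VE)=x^s\mathfrak d\,.
\end{equation}

Suppose that $w$ belongs to the left-hand side but not to the right-hand side. Write $w=x^ew_0$, with $e<s$ and $w_0\in\mathfrak d\setminus x\mathfrak d$. Since $(B\otimes_VE)/\mathfrak d$ is torsion-free, $w_0$ is not divisible by $x$ in $B\otimes_VE$. Its class $\bar w_0$ in
\[
(B\otimes_VE)/(x)=\C[\tau,\sigma_1,\dots,\sigma_q]/(\tau^D,\sigma_1^D,\dots,\sigma_q^D)
\]
is therefore non-zero. By \eqref{eq:R}, the condition $x^ew_0\in R\otimes_VE$ forces the coefficient of $u^iv^j$ in $w_0$ to lie in $xE$ whenever $i+j>e$. Hence
\[
\bar w_0=\sum_\alpha h_\alpha\sigma^\alpha\,,\qquad h_\alpha\in L_{s-1}\,,
\]
where $\alpha$ runs through $\{0,\dots,D-1\}^q$.

Choose $\alpha$ of least total degree such that $h=h_\alpha\neq0$. Multiplying $\bar w_0$ by $\prod_i\sigma_i^{D-1-\alpha_i}$, we obtain $h\cdot(\sigma_1\cdots\sigma_q)^{D-1}$. Now $\prod_i(\sigma_i-\tau)$ annihilates $\mathfrak d$, and so it annihilates this element. That means that $\tau^qh=0$ in $\C[\tau]/(\tau^D)$. Thus
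\[
\operatorname{ord}_\tau h\geq D-q\geq D-s-1=s(s+1)/2\,,
\]
which contradicts \eqref{eq:order} for $e=s-1$. This proves \eqref{eq:contract}. For a finite map to an irreducible curve germ, the vertical elements are the non-zero torsion elements, and the theorem follows.
\qed

\section{Algebraic case}
\label{sec:alg}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:deform} and of their corollaries depend on the analytic structure only through Section~\ref{sec:toolbox} and the flatness of the map $A\to A'$ in Lemma~\ref{lem:r}. It remains to supply the counterparts of these facts.

\subsubsection*{Proof of Theorem~\ref{thm:schemes}}
The stalks of $\MM\bx\NN$ are now localizations of ordinary tensor products over the local rings of $Y$. So Lemma~\ref{lem:exact} is immediate. Lemma~\ref{lem:point} holds over any field, with the same proof.

The non-flat locus of a coherent sheaf is closed \cite[11.1.1]{EGA}. It contains no point over a generic point of $Y$, because the local rings of $Y$ at such points are fields. Suppose that a non-zero element of a stalk has no point of its support over a generic point of $Y$. Then it vanishes after localization at each minimal prime of the local ring of the base. By prime avoidance, it is annihilated by a non-zerodivisor of that ring, and so it is vertical. This replaces Theorem~\ref{thm:frisch}. Lemma~\ref{lem:flat-no-vert} becomes the statement that flat modules are torsion-free.

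Lemma~\ref{lem:arc} is replaced by the valuative criterion for flatness \cite[11.8.1]{EGA}, which says the following. Suppose that $\OO_{Y,\eta}$ is reduced and Noetherian, and that $\FF$ is not flat at $\xi$. Then there are a local homomorphism from $\OO_{Y,\eta}$ to a discrete valuation ring $V$, and a point $\xi'$ of $T\times_Y\Spec V$ over $\xi$ and over the closed point, such that the pull-back of $\FF$ is not flat over $V$ at $\xi'$. The new special fibre is obtained from the old one by a field extension. Hence the map $A\to A'$ in the proof of Lemma~\ref{lem:r} is flat.

With these substitutions, and with $\mathbb{A}^1$ in place of $\C$ in the proof of Corollary~\ref{cor:syzygy}, the arguments apply without change.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:affine}}
Apply Theorem~\ref{thm:schemes} with $T=\Spec R[x]$, $\GG=\OO_T$ and $\KK$ the ideal sheaf defined by $I$. Over $\Spec R_h$, the sheaves $\QQ_a$ are flat, by Lemma~\ref{lem:generic}(ii). So the vertical elements of a stalk of $\QQ_a$ are exactly its non-zero elements annihilated by a power of $h$. Such elements exist if and only if the point lies in the support of $(J_a:h)/J_a$. This gives the description of the non-flat locus, and with it the sufficiency of the equalities $J_a:h=J_a$.

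If $R[x]/I$ is flat, then Lemma~\ref{lem:generic}(ii) shows that every $\QQ_a$ is flat at all points. Hence $h$ is not a zerodivisor on $\QQ_a$, that is, $J_a:h=J_a$.
\qed
\medskip

\begin{example}
\label{ex:sharp}
Let $k$ be a field, let $R=k[y_1,\dots,y_n]$, and let $X$ be defined by $f=y_1x_1+\dots+y_nx_n$. The fibre dimension jumps over the origin, so $X$ is not flat. We check that $q$ factors do not detect this if $q<n$.

Let $f_1,\dots,f_q$ be the copies of $f$ in $P=R[x^{(1)},\dots,x^{(q)}]$. Outside $\{y=0\}$ they are independent linear equations in the $x$-variables, and $\{y=0\}$ has codimension $n>q$. So they form a regular sequence. The ideals $J_a$ formed with $q$ factors are generated by the squarefree monomials of degree $a$ in the $f_i$. (They are the ideals of star configurations; cf.\ \cite{GHM}.) With $J_0=P$, we get
\[
J_a/J_{a+1}\cong\bigoplus_{|S|=a}P/(f_i:i\notin S)\qquad(0\leq a<q)\,.
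\]
Each summand is flat outside $\{y=0\}$. It is also a complete intersection of codimension less than $n$, so none of its associated primes contains $(y)$. Hence all the modules $P/J_a$ are torsion-free over $R$. For $k=\C$, the same argument applies to the associated complex spaces.
\end{example}

\begin{example}
\label{ex:arithmetic}
Let $p$ be a prime, and let
\[
R=\Z[y]/(y^2-py)=\Z\oplus\Z y\,.
\]
Then $\Spec R$ consists of two copies of $\Spec\Z$ meeting at one point. Take $m=0$ and $I=(y)$, so that $X$ is one of the two copies. Every fibred power of $X$ equals $X$, and so no fibred power has a vertical component.

Theorem~\ref{thm:affine} applies with $n=2$ and $h=p$. Here $J_1=(y)$ and $J_1:p=J_1$. On the other hand, $J_2=(y^2)=p\Z y$, so that $y$ belongs to $J_2:p$ but not to $J_2$. The non-flatness of $X$ is thus detected by an embedded point of $W_2$.
\end{example}

\end{document}
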